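\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bt}{b^{(2)}}

\title[Random homology and constant curvature]{Extremality of hyperbolic surfaces for the random homology of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
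\keywords{Random homology, Large deviations, Hyperbolic surfaces, Kaimanovich entropy, $L^2$-Betti numbers, Freezing transition}
\subjclass[2020]{58J65, 60F10, 53C24, 60G15}

\begin{abstract}
Galkin and Mariani asked in which sense constant curvature maximizes the large deviations rate of the random homology of a diffusion. On a fixed surface of higher genus there is no maximizer. We show that the extremal property holds for typical classes on large finite covers. For every reversible diffusion on a closed manifold with positive first $L^2$-Betti number, the rate of a typical winding number is asymptotically at most that of a hyperbolic surface with the same entropy. The bound is explicit and has a freezing transition. Among surfaces, it is attained exactly by Brownian motion in constant curvature. We also prove that on a possibly punctured surface, the hyperbolic metric is the unique maximizer, in its conformal class and at fixed area, of the asymptotic rate of a typical homology class.
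\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
The windings of Brownian paths have been used to probe geometry since Spitzer \cite{Sp}, see for instance \cite{Ma,LM,PY}. On a closed manifold, the windings per unit time of a diffusion form a random homology class $h_T$. Its Gaussian fluctuations only see a Hodge norm. Its large deviations \cite{Ku,GM},
\[
\bb P(h_T\simeq h)\simeq e^{-T G(h)},
\]
carry more information. Galkin and Mariani \cite{GM} proved that $G$ lies below an explicit quadratic function $Q$. They also proved that, for reversible diffusions, $G=Q$ exactly on bundles with minimal fibers over flat tori.

That theorem concerns zero curvature. In \cite[Section~3.3]{GM} the authors ask whether manifolds of constant curvature, or rigid extensions of them, maximize $G$ once trivial rescalings are factored out. They describe this question as one of the original motivations of their work. They leave both the formulation and the proof open, already for hyperbolic surfaces with or without punctures.

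\subsubsection*{Results and motivations}
The direct formulation fails: on a closed surface of genus at least two, no metric maximizes $G(h)/Q(h)$ for any $h\neq0$ (Proposition~\ref{p:nomax}). Indeed a metric can always be adapted to one given class. This suggests testing a fixed metric against all the classes it has to serve, namely those of its finite covers.

Let then $M_n$ be finite covers of $M$ converging to the universal cover, and let $c_n$ be a uniformly random cohomology class of $M_n$ with unit Hodge norm. The deviations of the winding number $\langle h_T,c_n\rangle$ are governed by
\[
\Lambda_n(s c_n)=\lim_{T\to\infty}\tfrac1T\log \bb E\, e^{sT\langle h_T,c_n\rangle}.
\]
This is the Legendre transform of the rate, so a larger rate means a smaller $\Lambda_n$. We fix the time scale through the Kaimanovich entropy of the diffusion. We write this entropy as $\kappa/2$, which is its value on a surface of curvature $-\kappa$.

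Our main result concerns any reversible diffusion on a closed manifold, of any dimension, with positive first $L^2$-Betti number. It states that, in probability,
\begin{equation}\label{e:main}
\Lambda_n(sc_n)\ge \bar\Lambda_\kappa(s)-o(1),\qquad
\bar\Lambda_\kappa(s):=
\begin{cases}
\dfrac{s^2}{2}+\dfrac{s^4}{2\kappa} & \text{if $0\le s\le\sqrt\kappa$},\\[2mm]
2s^2-s\sqrt\kappa & \text{if $s\ge\sqrt\kappa$}.
\end{cases}
\end{equation}
Every closed orientable hyperbolic surface attains this bound, for all $s$, along suitable covers. No other reversible diffusion on such a surface attains it, for any $s>0$ and along any covers. These are Theorems~\ref{t:bound}, \ref{t:exact} and \ref{t:rigid}. For comparison, the bound $G\le Q$ reads $\Lambda_n(sc_n)\ge s^2/2$. Thus hyperbolic surfaces play for \eqref{e:main} the role that flat tori play in \cite{GM}.

Letting $s\to\infty$ yields a statement in which the diffusion no longer appears. The comass of a typical class is asymptotically at least twice its Hodge norm, and the constant $2$ is sharp (Corollary~\ref{c:comass}).

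A second result, Theorem~\ref{t:G}, concerns $G$ itself and allows punctures. In typical directions, the rate functions of covers of hyperbolic surfaces converge to one universal profile. For any other conformal metric of the same area, they stay strictly below that profile.

Several earlier ideas enter the proofs. Extremal properties of constant curvature within a conformal class go back to Katok \cite{Kat}. The use of the Fisher information of the heat kernel in Lemma~\ref{l:fisher} follows Ledrappier's comparison of entropy with the bottom of the spectrum \cite{Le}, see also \cite{Wa}. After a change of variables, $\bar\Lambda_\kappa$ is the free energy of polymers on trees \cite{DS} and of log-correlated fields on the circle \cite{Kah,FB}. We borrow the methods of fractional moments and truncated second moments from that theory, see e.g.\ \cite{Be}. Lemma~\ref{l:local}(a) is a form of Kazhdan's theorem on Bergman kernels, deduced from L\"uck's approximation theorem as in \cite{BSW}. Lemma~\ref{l:lln} is a continuous analogue of a result of Erschler and Ozawa \cite{EO}.

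Laplacians twisted by real harmonic forms on hyperbolic surfaces are studied in \cite{An} and, in large genus, in \cite{Go}. Those papers concern the distribution of the spectrum. For unitary twists on a fixed surface, Colbois, Provenzano and Savo \cite{CPS} showed that hyperbolic metrics need not maximize the ground state energy.

\subsubsection*{Plan of the paper}
Section~\ref{s:prelim} fixes the setting, and Section~\ref{s:main} contains the statements and some open problems. Section~\ref{s:tools} studies Gaussian harmonic forms. The bound \eqref{e:main} is proved in Section~\ref{s:bound} and its sharpness in Section~\ref{s:hyp}. Section~\ref{s:G} deals with the function $G$.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}
Unless punctures are mentioned, $(M,g)$ is a closed connected Riemannian manifold, and $m=e^{-V}\operatorname{Vol}$ is a probability measure with $V$ smooth. We consider the general reversible generator
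\[
Lf=\tfrac12\Delta f-\tfrac12\langle\nabla V,df\rangle .
\]
The pointwise product of $1$-forms is $\alpha\cdot\alpha'$, and $\|\cdot\|$ is the norm of $L^2(m)$. A function $u$ is called harmonic if $Lu=0$. A $1$-form is called harmonic if it is locally the differential of a harmonic function.

Each $c\in H^1(M;\bb R)$ contains a unique harmonic form $\eta_c$. Each $h\in H_1(M;\bb R)$ determines a harmonic form $\eta^h$ through $m(\eta^h\cdot\eta_c)=\langle h,c\rangle$. The Hodge norms and the comass are
\[
\|c\|=\|\eta_c\|,\qquad \|h\|=\|\eta^h\|,\qquad \|c\|_\infty=\inf_{\omega\in c}\,\sup_M|\omega| .
\]
We write $\tilde M$ for the universal cover, $\Gamma$ for its deck group and $\tilde m$ for the lift of $m$. We fix $o\in\tilde M$ and its Dirichlet domain $F$, so that $\tilde m(F)=1$. Functions and forms are identified with their lifts. The constant $C$ may change from line to line.

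\subsection{The rate function and its dual}
In the reversible case, the rate function of \cite[Definition~2.1]{GM} is
\begin{equation}\label{e:G}
G(h)=\inf \mc I(\rho,J),\qquad \mc I(\rho,J):=\int\Big(\frac{|J|^2}{2\rho}+\frac{|d\rho|^2}{8\rho}\Big)dm .
\end{equation}
The infimum runs over smooth $\rho>0$ with $m(\rho)=1$, and over smooth $1$-forms $J$ with $m(J\cdot\omega)=\langle h,[\omega]\rangle$ for all closed $\omega$. The choice $(1,\eta^h)$ gives $G(h)\le Q(h)=\frac12\|h\|^2$. The integrand is convex and homogeneous of degree one in $(\rho,d\rho,J)$, hence subadditive.

Let $\Lambda(c)=\sup_h\{\langle h,c\rangle-G(h)\}$. By Varadhan's lemma, $\Lambda(c)$ is the growth rate of $\bb E e^{T\langle h_T,c\rangle}$, and therefore a principal eigenvalue. Namely, if $du=\eta_c$ on $\tilde M$, there is $f\in C^\infty(M)$ such that $\Phi=e^{u+f}$ solves
\begin{equation}\label{e:eigen}
L\Phi=\Lambda(c)\Phi,\qquad\text{that is}\qquad Lf+\tfrac12|\eta_c+df|^2=\Lambda(c).
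\end{equation}
Integrating, we get
\begin{equation}\label{e:df}
2\Lambda(c)=\|c\|^2+\|df\|^2 .
\end{equation}
The function $s\mapsto\Lambda(sc)$ is convex, continuous and nondecreasing on $[0,\infty)$. For $r\geq 0$, the rate of the event $\langle h_T,c\rangle\ge r$ is $\sup_{s\ge0}\{rs-\Lambda(sc)\}$.

\subsection{Finite covers}
Let $M_n=\Gamma_n\backslash\tilde M$ be covers of finite degree $N_n$. They carry the lifted generator, its invariant \emph{probability} $m_n$, and the functions $G_n$ and $\Lambda_n$. Norms on $M_n$ refer to $m_n$. We set $b_n=\dim H^1(M_n;\bb R)$. Let $Z_n\subset\Gamma$ be a set of representatives of $\Gamma_n\backslash\Gamma$, and let $\fix_n(\gamma)$ be the number of cosets fixed by $\gamma\in\Gamma$.

\begin{definition}\label{d:covers}
We write $M_n\to\tilde M$ if $\fix_n(\gamma)/N_n\to0$ for each $\gamma\ne1$. When $M$ is a closed surface of curvature $-1$, the sequence is called \emph{sparse} if, for every $a>1$,
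\[
\Sigma_n(a):=\sum_{\gamma\in\Gamma\setminus\{1\}}\fix_n(\gamma)\,e^{-a\,d(o,\gamma o)}
=\sum_{z\in Z_no}\ \sum_{\gamma\in\Gamma_n\setminus\{1\}}e^{-a\,d(z,\gamma z)}\longrightarrow0 .
\]
\end{definition}
The first condition is Benjamini--Schramm convergence. It holds for every decreasing sequence of normal subgroups with trivial intersection. The second is a bound on the number of closed geodesics in the spirit of \cite{SX}. It forces the injectivity radius of $M_n$ to diverge.

Let $(e_i)$ be an orthonormal basis of the harmonic $1$-forms in $L^2(\tilde m)$. The first $L^2$-Betti number is $\bt=\int_F\sum_i|e_i|^2d\tilde m$. It depends only on $\Gamma$, and it equals $|\chi(M)|$ for hyperbolic surfaces. L\"uck's approximation theorem \cite{Lu}, as extended in \cite{Fa,ES}, states that
\begin{equation}\label{e:luck}
M_n\to\tilde M\quad\Longrightarrow\quad b_n/N_n\to\bt .
\end{equation}
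\emph{We assume throughout that $\bt>0$.} Then $\Gamma$ is not amenable \cite{CG}, so the bottom $\lambda_0$ of the spectrum of $-L$ on $L^2(\tilde m)$ is positive \cite{Br}.

\subsection{Entropy}
Let $X$ be the diffusion on $\tilde M$, let $P_t=e^{tL}$, and let $p_t(x,y)$ be the heat kernel with respect to $\tilde m$. We write $\bb E_x$ when $X_0=x$, and $\bb E$ when $X_0$ has law $\tilde m|_F$. In the latter case $X$ is stationary and reversible modulo $\Gamma$.

Since $\tilde M$ has bounded geometry, volumes grow at most exponentially and $p_t$ obeys Gaussian bounds. The local elliptic and parabolic Harnack inequalities hold with uniform constants \cite{SC}. In particular $\sup p_t\le Ce^{-\lambda_0t}$ for $t\ge1$. Moreover, a positive solution of $L\Phi=\lambda\Phi$ on a unit ball satisfies $|d\log\Phi|\le C$ at the center, uniformly for bounded $\lambda$.

By the subadditive ergodic theorem, $d(X_0,X_t)/t$ converges in $L^1$ to a constant. Kaimanovich \cite{Kai} proved that
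\begin{equation}\label{e:entropy}
-\tfrac1t\log p_t(X_0,X_t)\longrightarrow\tfrac\kappa2\qquad\text{in $L^1$},
\end{equation}
for a constant $\kappa/2$ called the entropy. This also follows from the subadditive theorem, combined with the Harnack inequality, so the weight $V$ plays no role. We have $\kappa\ge2\lambda_0>0$, and $\kappa=1$ for Brownian motion on the hyperbolic plane $\bb H$.

Put $\theta_t(x,y)=d_y\log p_t(x,y)$. The derivative of $-\bb E\log p_t(X_0,X_t)$ is $\frac12\bb E|\theta_t(X_0,X_t)|^2$, see e.g.\ \cite[Section~4]{Wa}. Hence
\begin{equation}\label{e:fisher}
\frac1T\int_1^T\bb E|\theta_t(X_0,X_t)|^2\,dt\longrightarrow\kappa .
\end{equation}
Finally $p_1\le Cp_2$ by the Harnack inequality, so the zero-two law \cite{De} gives
\begin{equation}\label{e:02}
\sup_x\|p_{t+1}(x,\cdot)-p_t(x,\cdot)\|_{L^1(\tilde m)}\longrightarrow0 .
\end{equation}

\section{Main results}
\label{s:main}
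We first record why one has to pass to covers. For Brownian motion on a surface, $Q$ depends only on the conformal class and the area.

\begin{proposition}\label{p:nomax}
Let $M$ be a closed orientable surface of genus at least two, let $L=\frac12\Delta$ and let $h\ne0$. Then $G(h)/Q(h)<1$ for every metric, while the supremum of this ratio over any conformal class is $1$.
\end{proposition}

\subsection{A sharp bound for typical winding numbers}
Let $c_n$ be uniformly distributed on the unit sphere of $H^1(M_n;\bb R)$. Probabilities and expectations over random classes and forms are written $\mb P$ and $\mb E$.

\begin{theorem}\label{t:bound}
Let $L$ be a reversible generator on a closed manifold $M$ with $\bt>0$, and let $\kappa/2$ be its entropy. Let $M_n\to\tilde M$ and $s>0$.
\begin{enumerate}[(a)]
\item For every $\eps>0$, $\mb P\big(\Lambda_n(sc_n)\ge\bar\Lambda_\kappa(s)-\eps\big)\to1$.
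\item Either $\mb P\big(\Lambda_n(sc_n)\ge\bar\Lambda_\kappa(s)+\delta\big)\to1$ for some $\delta>0$, or $\tilde M$ carries a positive harmonic function $K$ with $|d\log K|^2\equiv\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:exact}
Let $M$ be a closed orientable surface of curvature $-1$, and let $L=\frac12\Delta$. Then $M$ has sparse sequences of covers. Along each of them, for every $s\geq 0$,
\[
\Lambda_n(sc_n)\longrightarrow\bar\Lambda_1(s)\qquad\text{in probability}.
\]
\end{theorem}

On surfaces the case of equality is completely determined.

\begin{theorem}\label{t:rigid}
Let $L$ be a reversible generator on a closed orientable surface of genus at least two. The following are equivalent.
\begin{enumerate}
\item For some $s>0$ and some $M_n\to\tilde M$, $\Lambda_n(sc_n)\to\bar\Lambda_\kappa(s)$ in probability.
\item For some $M_n\to\tilde M$, this convergence holds for all $s>0$.
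\item The metric has constant curvature and $L=\frac12\Delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:comass}
In the setting of Theorem~\ref{t:bound}, $\mb P(\|c_n\|_\infty\ge2-\eps)\to1$ for every $\eps>0$. In the setting of Theorem~\ref{t:exact}, $\|c_n\|_\infty\to2$ in probability.
\end{corollary}

\begin{remark}\label{r:bundles}
The bound is also attained by the rigid extensions suggested in \cite{GM}. Suppose that $M$ has a Riemannian submersion onto a closed orientable hyperbolic surface, with simply connected $m$-minimal fibers. By \cite[Proposition~4.4]{GM} the diffusion projects to Brownian motion. Covers, cohomology, Hodge norms, $\Lambda_n$ and entropy are then those of the base.

On the other hand, the gradient flow of the function $\log K$ in Theorem~\ref{t:bound}(b) makes $\tilde M$ a product of $\bb R$ with a connected hypersurface. So the bound is never attained when $\Gamma$ has infinitely many ends.
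\end{remark}

\subsection{Maximality of the rate function}
\label{ss:G}
Let now $M$ be a closed Riemann surface with finitely many points removed, possibly none, and with $\chi(M)<0$. Let $g_0$ be its complete hyperbolic metric. Let $g$ be a smooth conformal metric with the same area, and let $L=\frac12\Delta_g$.

In the presence of punctures, homology refers to the closed surface obtained by filling them in. It is represented by the square integrable harmonic forms. In that case we take \eqref{e:G}, with $\omega$ vanishing near the punctures, as the definition of $G$. Let $\hat h_n$ be uniformly distributed on the unit sphere of the homology of $M_n$. This sphere is the same for $g$ and $g_0$, and $Q(r\hat h_n)=r^2/2$.

\begin{theorem}\label{t:G}
There is a function $\bar G\colon(0,\infty)\to(0,\infty)$, the same for all surfaces, such that the following holds for every $M_n\to\tilde M$ and every $r>0$.
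\begin{enumerate}[(a)]
\item If $g=g_0$, then $G_n(r\hat h_n)\to\bar G(r)$ in probability.
\item If $g\ne g_0$, then $\mb P\big(G_n(r\hat h_n)\le\bar G(r)-\delta\big)\to1$ for some $\delta>0$.
\end{enumerate}
\end{theorem}
Since $\bar G$ is universal, on a closed surface the maximizers among \emph{all} metrics of area $2\pi|\chi(M)|$ are exactly the hyperbolic ones.

\subsection{Open problems}
In higher dimension, Theorem~\ref{t:bound}(b) gives only a necessary condition for equality. We do not know whether equality forces a fibration over a hyperbolic $2$-orbifold as in Remark~\ref{r:bundles}.

We have no closed formula for $\bar G$. The proof shows that it lies between the Legendre transform of $\bar\Lambda_1$ and $r^2/2$.

Finally, a single short geodesic with a large period is enough to increase $\Lambda_n$. For random surfaces of large genus one should therefore expect a random correction to Theorem~\ref{t:exact}.

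\section{Technical preliminaries}
\label{s:tools}

\subsection{Gaussian harmonic forms}
Let $\Omega$ be the space of all harmonic $1$-forms on $\tilde M$, with the topology of $L^2_{\rm loc}$. By elliptic regularity this is also the $C^\infty_{\rm loc}$ topology. For a fixed $r_0\le\frac12$ smaller than the injectivity radius of $M$,
\begin{equation}\label{e:mean}
|\alpha(x)|^2\le C\int_{B(x,r_0)}|\alpha|^2d\tilde m,\qquad\alpha\in\Omega .
\end{equation}
Let $\zeta_i$ be independent standard normal variables, and let $(e_{n,i})$ be an $L^2(m_n)$-orthonormal basis of the harmonic forms on $M_n$. Define two random elements of $\Omega$ by
\[
\eta=(\bt)^{-1/2}\sum_i\zeta_ie_i,\qquad \eta_n=b_n^{-1/2}\sum_i\zeta_ie_{n,i}.
\]
The law of $\eta$ is $\Gamma$-invariant, and $\int_F\mb E|\eta|^2d\tilde m=1$. Moreover $\|\eta_n\|\to1$ in probability, and we may take $c_n=[\eta_n]/\|\eta_n\|$. Below, $Z_n$ carries the uniform probability measure.

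\begin{lemma}\label{l:local}
Let $M_n\to\tilde M$, and let $\Theta$ be a bounded continuous map from $\Omega$ to a separable Hilbert space $\mc K$.
\begin{enumerate}[(a)]
\item The map $v\mapsto\mb E\Theta(v^*\eta_n)-\mb E\Theta(\eta)$ tends to $0$ in the norm of $L^2(Z_n;\mc K)$.
\item Let $\mc V_n\subset L^2(Z_n;\mc K)$ be deterministic subspaces of dimension $o(N_n)$. Then the projection of $v\mapsto\Theta(v^*\eta_n)-\mb E\Theta(\eta)$ on $\mc V_n$ tends to $0$ in mean square.
\item If $\mc K=\bb R$, then $N_n^{-1}\sum_{v\in Z_n}\Theta(v^*\eta_n)\to\mb E\Theta(\eta)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\xi=\sqrt{\bt}\,\eta$ and $\xi_n=\sqrt{b_n/N_n}\,\eta_n$. Let $\xi^R$ be the standard Gaussian series built on the square integrable harmonic forms of $B(o,R)$. Let $\mathsf B$, $\mathsf B_n$, $\mathsf B^R$ be the pointwise second moments of these three fields. By \eqref{e:mean}, $\mathsf B_n\le C$. By weak compactness, $\mathsf B^R\downarrow \mathsf B$ as $R\to\infty$.

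For all but $o(N_n)$ elements $v\in Z_n$, the ball $B(vo,R)$ injects into $M_n$. Restriction to this ball then decreases the unnormalized $L^2$ norm, so the covariance of $v^*\xi_n$ is dominated by that of $\xi^R$. We can thus realize $\xi^R$ as $v^*\xi_n$ plus an independent centered field. In this coupling,
\[
\mb E|\xi^R-v^*\xi_n|^2=\mathsf B^R-\mathsf B_n\circ v\qquad\text{on $B(o,R)$}.
\]
In the same way, $\xi^R$ and $\xi$ can be coupled so that $\mb E|\xi^R-\xi|^2=\mathsf B^R-\mathsf B$.

The average $\bar{\mathsf B}_n$ of $\mathsf B_n\circ v$ over $Z_n$ is $\Gamma$-invariant and bounded. By the above, $\limsup\bar{\mathsf B}_n\le \mathsf B$. Its integral over $F$ is $b_n/N_n$, which tends to $\int_F\mathsf B\,d\tilde m$ by \eqref{e:luck}. Hence $\bar{\mathsf B}_n\to \mathsf B$ in $L^1_{\rm loc}$.

Fix a compact set $A$, and consider the squared Wasserstein distance between the laws of $v^*\xi_n$ and $\xi$ in $L^2(A)$. Its average over $v$ has upper limit at most $4\int_A(\mathsf B^R-\mathsf B)d\tilde m$, for every large $R$. So this average tends to $0$, and (a) follows.

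(b) Suppose first that $\Theta$ is Lipschitz for the seminorm of some $L^2(A)$. Then $\alpha\mapsto(\Theta(v^*\alpha))_v$ is Lipschitz from the harmonic forms in $L^2(m_n)$ to $L^2(Z_n;\mc K)$, uniformly in $n$. By the Gaussian Poincar\'e inequality, the component of $(\Theta(v^*\eta_n))_v$ along any unit vector has variance at most $C/b_n$. We sum over an orthonormal basis of $\mc V_n$ and use (a).

A general $\Theta$ is approximated, in $L^2$ of the law of $\eta$, by bounded maps $\Theta'$ of this kind. The error is controlled by (a) applied to $|\Theta-\Theta'|^2$.

(c) Take for $\mc V_n$ the constants.
\end{proof}

\subsection{Variance along the diffusion}
For $x,y\in\tilde M$ put
\[
U(x,y)=\int_x^y\eta,\qquad D(x,y)=\mb E\,U(x,y)^2,\qquad Y_{x,y}=\mb E[U(x,y)\,\eta].
\]
The form $Y_{x,y}$ is harmonic, and
\begin{equation}\label{e:Y}
\int|Y_{x,y}|^2d\tilde m=D(x,y)/\bt,\qquad \mb E[U(x,y)U(x',y')]=\int_{x'}^{y'}Y_{x,y}.
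\end{equation}

\begin{lemma}\label{l:lln}
As $t\to\infty$, $D(X_0,X_t)/t\to1$ in probability.
\end{lemma}

\begin{proof}
In the variable $y$ we have $LD=\mb E|\eta|^2$ and $dD=2Y_{x,y}(y)$. So $D(X_0,X_t)$ is the sum of $\int_0^t\mb E|\eta|^2(X_\tau)d\tau$ and a martingale. The integral is $t+o(t)$ by the ergodic theorem. By reversibility, the second moment of the martingale is
\[
4\int_0^t\bb E|Y_{X_0,X_\tau}(X_\tau)|^2d\tau=4\int_0^t\bb E|Y_{X_0,X_\tau}(X_0)|^2d\tau .
\]
Fix a unit vector $e$ at $x$. The function $y\mapsto Y_{x,y}(e)$ is harmonic and vanishes at $x$. Its differential $\alpha=\mb E[\eta(e)\eta]$ is bounded in $L^2(\tilde m)$ and in $L^\infty$, uniformly in $e$. Therefore
\[
\bb E_x\,Y_{x,X_\tau}(e)^2=\int_0^\tau\bb E_x|\alpha|^2(X_{t'})\,dt'\le C+C\int_1^\infty\sup p_{t'}\,dt'\le C .
\]
Hence the martingale is $O(\sqrt t)$ in $L^2$.
\end{proof}

\subsection{A weight on paths}
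We now select paths along which $\eta$ has a large integral, without concentrating their endpoints. The time reversal of a path $X$ on $[0,T]$ is denoted by $\check X$.

\begin{lemma}\label{l:weight}
Let $0<q<\sqrt\kappa$ and $\eps>0$. For all large $T$ there is a function $W(\alpha,X)\ge0$ of $\alpha\in\Omega$ and of a path $X\colon[0,T]\to\tilde M$ with the following properties. It is continuous in $\alpha$, it satisfies $W(\gamma^*\alpha,X)=W(\alpha,\gamma X)$ for $\gamma\in\Gamma$, and:
\begin{enumerate}[(a)]
\item $W\le e^{(q^2/2+\eps)T}$, and $W=0$ unless $\int_{X_0}^{X_T}\alpha\ge(q-\eps)T$;
\item $\bar W(X):=\mb EW(\eta,X)\le1$, and $\bb E\bar W\to1$ as $T\to\infty$;
\item for every $x$, $\mb E\big[(\bb E_xW(\eta,X))^2\big]\le e^{\eps T}$, and the same holds with $\check X$ in place of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large integer $\ell$. Constants in this proof depend neither on $\ell$ nor on $T$. Put $t_k=kT/\ell$ and $D_{jk}=D(X_{t_j},X_{t_k})$. Let $U_{jk}$ be the integral of $\alpha$ from $X_{t_j}$ to $X_{t_k}$. Let $\mc A$ be the set of paths such that, for $0\le j<k\le\ell$,
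\begin{gather*}
|D_{jk}-(t_k-t_j)|\le T/\ell,\qquad d(X_{t_j},X_{t_{j+1}})\le C_0T/\ell,\\
p_{t_k-t_j}(X_{t_j},X_{t_k})\le e^{-\kappa(t_k-t_j)/2+T/\ell}.
\end{gather*}
Here $C_0$ is any constant larger than the speed of $X$. By Lemma~\ref{l:lln} and \eqref{e:entropy}, $\bb P(\mc A)\to1$.

Take a continuous $\vartheta\colon\bb R\to[0,1]$, equal to $1$ on $[-3q,3q]$ and to $0$ outside $[-4q,4q]$. Define
\[
W=1_{\mc A}\;e^{qU_{0\ell}-q^2D_{0\ell}/2}\prod_{j<k}\vartheta\Big(\frac{U_{jk}-q(t_k-t_j)}{T/\ell}\Big).
\]
Property (a) holds if $\ell$ is large.

For (b), fix $X\in\mc A$ and tilt the law of $\eta$ by the exponential factor. Then $U_{jk}$ has variance at most $2T$ and mean $\frac q2(D_{0k}+D_{j\ell}-D_{0j}-D_{k\ell})$. This mean is within $2qT/\ell$ of $q(t_k-t_j)$. Chebyshev's inequality gives $\bar W\to1$ uniformly on $\mc A$.

Since $W(\alpha,\check X)=W(-\alpha,X)$, it suffices to prove the first claim in (c). Let $X,X'\in\mc A$ start at $x$, and use primes for quantities attached to $X'$. Put $Y=Y_{X_0,X_T}$ and $S=\{|Y|\ge1/\ell\}$. By \eqref{e:mean} and \eqref{e:Y}, $S$ is covered by $C\ell^2T$ unit balls. Its closed neighborhood $S^+$ of radius $C_0T/\ell$ therefore has measure at most $C\ell^2Te^{CT/\ell}$.

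Let $k$ be the last index with $X'_{t_k}\in S^+$, or $k=0$ if there is none. Put $k'=\min(k+1,\ell)$. For $k'\le j<\ell$, a minimizing geodesic from $X'_{t_j}$ to $X'_{t_{j+1}}$ avoids $S$. Hence, by \eqref{e:Y},
\[
|\mb E[U_{0\ell}\,U'_{k'\ell}]|\le C_0T/\ell .
\]
The cutoff on $U'_{0k'}$ gives
\[
W'\le\exp\big(q^2t_{k'}-\tfrac12q^2T+qU'_{k'\ell}+CT/\ell\big).
\]
We bound $W$ by its exponential factor and compute the Gaussian expectation:
\[
\mb E[WW']\le\exp\big(q^2t_{k'}-\tfrac12q^2T+\tfrac12q^2(T-t_{k'})+CT/\ell\big)\le e^{q^2t_k/2+CT/\ell}.
\]
Given $X$, the $\bb P_x$-probability that $X'$ lies in $\mc A$ and has a prescribed index $k\ge1$ is at most $e^{-\kappa t_k/2+T/\ell}\,\tilde m(S^+)$. Since $q^2<\kappa$, summing over $k$ bounds the second moment by $C\ell^3Te^{CT/\ell}$. This is at most $e^{\eps T}$ if we take first $\ell$ and then $T$ large.
\end{proof}

\section{The entropy bound}
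\label{s:bound}
It is convenient to write
\begin{equation}\label{e:sigma}
\bar\Lambda_\kappa(s)=\tfrac\kappa2\,\sigma(\sigma-1),\quad \sigma=\bar\sigma(s/\sqrt\kappa),\qquad
\bar\sigma(x):=\begin{cases}1+x^2&\text{if $x\le1$},\\ 2x&\text{if $x\ge1$}.\end{cases}
\end{equation}
Fix a smooth $\Gamma$-invariant function $\chi(x,y)\ge0$, positive on the diagonal and zero for $d(x,y)\ge1$. For $\lambda>0$ define a smoothed Green function and its decay rate along the diffusion:
\[
\Psi_\lambda(x,\cdot)=(\lambda-L)^{-1}\chi(x,\cdot),\qquad \beta_T(\lambda)=-\tfrac1T\,\bb E\log\Psi_\lambda(X_0,X_T).
\]
By the Harnack inequality, $\omega_\lambda:=d_y\log\Psi_\lambda$ and $L_y\log\Psi_\lambda$ are bounded. We will bound $\beta_T$ from below using the random class, and from above using the entropy.

\begin{proposition}\label{p:decay}
Suppose that $\limsup_n\mb P(\Lambda_n(sc_n)\le\lambda')>0$. Then for every $\lambda>\lambda'$,
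\[
\liminf_{T\to\infty}\beta_T(\lambda)\ge\tfrac\kappa2\,\bar\sigma(s/\sqrt\kappa).
\]
\end{proposition}

\begin{proof}
Fix $q,\eps,T$ and $W$ as in Lemma~\ref{l:weight}, and put $W_n=W(\eta_n,X)$. Constants below do not depend on $n,\eps,T$. We write $o_n(1)$ for terms that tend to $0$ in probability at fixed $T$.

Let $\bb E_n$ refer to the diffusion started from the normalized measure on $\bigcup_{v\in Z_n}vF$. It projects to the stationary diffusion on $M_n$. Its space of square integrable functionals is $L^2(Z_n;\mc K)$, with $\mc K=L^2(\bb P)$.

We work on the event $\Lambda_n(sc_n)\le\lambda'$. Let $\Phi$ and $f$ be given by \eqref{e:eigen} for the class $sc_n$. The Harnack inequality, \eqref{e:eigen} and \eqref{e:df} give
\begin{equation}\label{e:apriori}
|d\log\Phi|\le C,\qquad |Lf|\le C,\qquad \|df\|^2\le2\lambda .
\end{equation}
Since $P_t\Phi\le e^{\lambda't}\Phi$, we have $\int\Psi_\lambda(x,\cdot)\Phi\,d\tilde m\le C\Phi(x)$. It follows that $\bb E_ne^{\Xi}\le C$, where
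\[
\Xi=\log\frac{\Psi_\lambda}{p_T}(X_0,X_T)+\frac s{\|\eta_n\|}\int_{X_0}^{X_T}\eta_n+[f],\qquad [f]:=f(X_T)-f(X_0).
\]
Young's inequality $W_n\Xi\le W_n\log W_n+e^\Xi$ and Lemma~\ref{l:weight}(a) yield
\begin{equation}\label{e:young}
\bb E_n\Big[W_n\log\frac{\Psi_\lambda}{p_T}\Big]+\Big(\frac{s(q-\eps)}{\|\eta_n\|}-\frac{q^2}2-\eps\Big)T\,\bb E_nW_n\le C+\big|\bb E_n\big[W_n[f]\big]\big| .
\end{equation}

The function $f$ depends on $\eta_n$ in a nonlocal way, and $M_n$ need not have a uniform spectral gap. We claim that nevertheless
\begin{equation}\label{e:boundary}
\big|\bb E_n\big[W_n[f]\big]\big|\le C\eps T+C\sqrt T+o_n(1).
\end{equation}
Let $\mc S_n$ be the span of the eigenfunctions of $-L$ on $M_n$ with eigenvalue at most $\lambda_0/2$. For $t\ge1$,
\[
e^{-\lambda_0t/2}\,\frac{\dim\mc S_n}{N_n}\le\frac{\operatorname{tr}_{M_n}P_t}{N_n}=\sum_{\gamma\in\Gamma}\frac{\fix_n(\gamma)}{N_n}\int_Fp_t(x,\gamma x)\,d\tilde m .
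\]
The right side tends to $\int_Fp_t(x,x)d\tilde m\le Ce^{-\lambda_0t}$. Letting $t\to\infty$ shows that $\dim\mc S_n=o(N_n)$.

Write $f=f'+f''$ with $f'\in\mc S_n$ and $f''\perp\mc S_n$. Put $t=\eps T/\lambda_0$, and split
\[
f=(f-P_tf)+P_tf''+P_tf'.
\]
The first term is bounded by $Ct$, by \eqref{e:apriori}. Since $\bb E_nW_n\le 1+o_n(1)$ by Lemma~\ref{l:local}(c), it contributes at most $C\eps T+o_n(1)$ to \eqref{e:boundary}.

The second term has norm at most $Ce^{-\eps T/2}$. Under the measure $W_n\,d\bb P_n$, the projections of $X_0$ and $X_T$ to $M_n$ have densities $\bb E_xW(\eta_n,X)$ and $\bb E_xW(\eta_n,\check X)$. By Lemmas~\ref{l:local}(c) and \ref{l:weight}(c), these densities have norm at most $e^{\eps T/2}+o_n(1)$. So this term contributes at most $C+o_n(1)$.

For the third term, put $\phi=P_tf'$. Then
\[
\bb E_n\big[[\phi]^2\big]=2m_n\big(\phi\,(1-P_T)\phi\big)\le T\|d\phi\|^2\le2\lambda T .
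\]
Moreover $[\phi]$ lies in a deterministic subspace of dimension $o(N_n)$. By Lemma~\ref{l:local}(b), $\bb E_n[(W_n-\bar W)[\phi]]=o_n(1)$. Since $0\le\bar W\le1$, we also have $|\bb E_n[\bar W[\phi]]|\le\sqrt{2\lambda T}$. This proves \eqref{e:boundary}.

Along a subsequence, our event has probability bounded below. We may therefore let $n\to\infty$ in \eqref{e:young}, using Lemma~\ref{l:local}(c):
\[
\bb E\Big[\bar W\log\frac{\Psi_\lambda}{p_T}\Big]+\Big(s(q-\eps)-\frac{q^2}2-\eps\Big)T\,\bb E\bar W\le C\eps T+C\sqrt T .
\]
The variables $T^{-1}\log(\Psi_\lambda/p_T)(X_0,X_T)$ are uniformly integrable, by \eqref{e:entropy} and the bound $|\log\Psi_\lambda|\le C(1+d)$. By Lemma~\ref{l:weight}(b), the first term is then $(\kappa/2-\beta_T(\lambda)+o(1))T$. Letting $T\to\infty$ and $\eps\to0$, we get
\[
\liminf_T\beta_T(\lambda)\ge\tfrac\kappa2+sq-\tfrac12q^2 .
\]
The supremum of the right side over $0<q<\sqrt\kappa$ is $\frac\kappa2\bar\sigma(s/\sqrt\kappa)$.
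\end{proof}

\begin{lemma}\label{l:fisher}
Let $\sigma\ge1$ and suppose that $\liminf_T\beta_T(\lambda)\ge\kappa\sigma/2$. Then
\[
\limsup_{T\to\infty}\frac1T\int_1^T\bb E\,|\omega_\lambda-\sigma\theta_t|^2(X_0,X_t)\,dt\le2\lambda-\kappa\sigma(\sigma-1).
\]
\end{lemma}

\begin{proof}
The derivative of $\bb E\log\Psi_\lambda(X_0,X_t)$ is $\bb E\,L_y\log\Psi_\lambda(X_0,X_t)$. By integration by parts, it equals $-\frac12\bb E\,\omega_\lambda\cdot\theta_t$. Since $L_y\Psi_\lambda\le\lambda\Psi_\lambda$, it is at most $\lambda-\frac12\bb E|\omega_\lambda|^2$. Denoting $\frac1T\int_1^T\bb E$ by a bar, we obtain
\[
\overline{\omega_\lambda\cdot\theta}=2\beta_T+o(1),\qquad\overline{|\omega_\lambda|^2}\le2\lambda+2\beta_T+o(1).
\]
Together with \eqref{e:fisher}, this gives
\[
\overline{|\omega_\lambda-\sigma\theta|^2}\le2\lambda-2(2\sigma-1)\beta_T+\kappa\sigma^2+o(1).
\]
It remains to insert the lower bound on $\beta_T$.
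\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Put $\sigma=\bar\sigma(s/\sqrt\kappa)>1$ and $\lambda_*=\bar\Lambda_\kappa(s)$.

(a) Under the hypothesis of Proposition~\ref{p:decay}, Lemma~\ref{l:fisher} gives $\lambda\ge\lambda_*$ for all $\lambda>\lambda'$. So that hypothesis fails whenever $\lambda'<\lambda_*$.

(b) If the first alternative fails, Lemma~\ref{l:fisher} applies along a sequence $\lambda_j\downarrow\lambda_*$. Put
\[
A_j(t,x,y)=\int_0^1\bb E_y|\omega_{\lambda_j}-\sigma\theta_{t+\tau}|^2(x,X_\tau)\,d\tau .
\]
Take $t$ uniform in $[1,T_j-1]$, with $T_j\to\infty$ fast enough. By the Markov property and Lemma~\ref{l:fisher}, $A_j(t,X_0,X_t)$ has mean tending to $0$. Moreover $t$ and $d(X_0,X_t)$ tend to infinity in probability. By \eqref{e:02}, the ratios $(p_{t+i}/p_t)(X_0,X_t)$, $i=1,2$, tend to $1$ in probability. We can thus choose $t_j\to\infty$ and points $x_j,y_j$ such that
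\[
A_j(t_j,x_j,y_j)\to0,\qquad d(x_j,y_j)\to\infty,\qquad \frac{p_{t_j+i}(x_j,y_j)}{p_{t_j}(x_j,y_j)}\to1\quad(i=1,2).
\]
After translating by $\Gamma$ and passing to a subsequence, $y_j\to y_\infty$.

By the Harnack inequalities, we may assume that the following limits exist in $C^\infty_{\rm loc}$:
\[
\frac{\Psi_{\lambda_j}(x_j,y)}{\Psi_{\lambda_j}(x_j,y_j)}\to\Psi(y),\qquad
\frac{p_{t_j+\tau}(x_j,y)}{p_{t_j}(x_j,y_j)}\to u(\tau,y),\quad -1<\tau<2 .
\]
Here $\Psi>0$ and $L\Psi=\lambda_*\Psi$. The function $u\ge0$ solves $\partial_\tau u=Lu$ with $u(0,y_\infty)=u(1,y_\infty)=1$, so it is positive for $\tau>0$.

Since $A_j\to0$, we have $d\log\Psi=\sigma\,d\log u(\tau,\cdot)$ for $0<\tau<1$. Thus $u=a(\tau)K$ there, with $K=\Psi^{1/\sigma}$. The heat equation forces $LK=\mu K$ and $a(\tau)=a(0)e^{\mu\tau}$ for a constant $\mu$. Since $a(0)=a(1)$, we have $\mu=0$. Finally,
\[
\lambda_*=\frac{LK^\sigma}{K^\sigma}=\tfrac12\sigma(\sigma-1)|d\log K|^2,
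\]
and \eqref{e:sigma} gives $|d\log K|^2\equiv\kappa$.
\end{proof}

\begin{lemma}\label{l:surface}
Let $M$ be a closed orientable surface of genus at least two. Suppose that $\tilde M$ carries a positive harmonic function $K$ with $|d\log K|^2\equiv\kappa$. Then $V$ is constant and $g$ has curvature $-\kappa$.
\end{lemma}

\begin{proof}
Rescale so that $\kappa=1$, and put $\psi=-\log K$. Then
\[
|\nabla\psi|=1,\qquad\Delta\psi=1+dV(\nabla\psi).
\]
The gradient lines of $\psi$ are minimizing geodesics. Along them $(\Delta\psi)'+(\Delta\psi)^2+\mathsf k=0$, where $\mathsf k$ is the Gauss curvature. So at each point $x$, the unit vector $e=\nabla\psi(x)$ solves
\begin{equation}\label{e:riccati}
\nabla^2V(e,e)+(1+dV(e))^2+\mathsf k(x)=0 .
\end{equation}

The gradient flow identifies $\tilde M$ with $\bb R\times\{\psi=0\}$, so the level curves are connected. At time $t$ the flow multiplies $\tilde m$ by $e^t$. Since $V$ is bounded, it multiplies lengths along level curves by $e^{t+O(1)}$. Hence any two gradient lines are asymptotic in the past. They all issue from one point $\xi$ of the Gromov boundary of $\tilde M$.

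For $\gamma\in\Gamma$, the function $\psi\circ\gamma^{-1}$ has the same properties, with $\gamma\xi$ in place of $\xi$. The orbit $\Gamma\xi$ is infinite, and distinct endpoints give distinct gradients at $x$. So \eqref{e:riccati} has infinitely many solutions on the unit circle of $T_x\tilde M$. Its left side is a trigonometric polynomial, and therefore vanishes identically. Its odd part is $2dV(e)$. Hence $dV=0$ and $\mathsf k=-1$.
\end{proof}

\section{Sparse covers of hyperbolic surfaces}
\label{s:hyp}
In this section $M=\Gamma\backslash\bb H$ is a closed orientable surface of curvature $-1$, and $L=\frac12\Delta$. For a class $c$ on $M_n$, define $\sigma(c)\ge1$ by $2\Lambda_n(c)=\sigma(c)(\sigma(c)-1)$.

Every positive solution of $\Delta\Phi=\sigma(\sigma-1)\Phi$ on $\bb H$ is an integral of $\sigma$-th powers of Poisson kernels \cite{Su}. Hence
\begin{equation}\label{e:grad}
|d\log\Phi|\le\sigma .
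\end{equation}
The mean of $\Phi$ on the circle of radius $r$ about $x$ is $\varphi_\sigma(r)\Phi(x)$, where $\varphi_\sigma$ is the spherical function. For $\sigma\ge1$ we have $\varphi_\sigma(r)\ge C^{-1}e^{(\sigma-1)r}$, and $\varphi_\sigma(1)$ is strictly increasing in $\sigma$.

\subsection{The first loop of a tilted walk}
A first moment bound over all paths is useless, because paths that go around one loop many times have a large variance. We will only look at a path until it closes its first nontrivial loop.

A chain $y_0,\dots,y_k\in\bb H$ with steps of length at most $1$ is called \emph{$R$-embedded} in $M_n$ if $d(y_i,\gamma y_j)>R$ for all $i,j$ and all $\gamma\in\Gamma_n\setminus\{1\}$.

\begin{lemma}\label{l:embedded}
For each $\eps>0$ there is $R$ such that, for every $n$ and every $R$-embedded chain,
\[
\Var\int_{y_0}^{y_k}\eta_n\le2\,d(y_0,y_k)+\eps k .
\]
\end{lemma}

\begin{proof}
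In this proof, integrals and $\|\cdot\|_2$ refer to the hyperbolic area. Passing to a shortest subchain with the same endpoints, we may assume that nonconsecutive points are more than $1$ apart.

Transport a smooth radial probability density of radius $1$ along each step, by hyperbolic translations. The total flux is a smooth $1$-form $\alpha_0$, supported within distance $2$ of the chain. The steps overlap boundedly, so $\|\alpha_0\|_2^2\le Ck$. By the mean value property,
\begin{equation}\label{e:repr}
\int\alpha_0\cdot\alpha=\int_{y_0}^{y_k}\alpha\qquad\text{for all $\alpha\in\Omega$}.
\end{equation}

In the disc model, the differentials of the real and imaginary parts of $z^j/\sqrt{\pi j}$, $j\ge1$, form an orthonormal basis of the square integrable harmonic forms. Put $y_0=0$ and $d=d(y_0,y_k)$. By \eqref{e:repr}, the harmonic projection of $\alpha_0$ has squared norm
\[
\frac1\pi\sum_{j\ge1}\frac{\tanh^{2j}(d/2)}j=\frac2\pi\log\cosh\frac d2\le\frac d\pi .
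\]

The Hodge Laplacian $\Delta_1$ on $1$-forms of $\bb H$ has spectrum $\{0\}\cup[\frac14,\infty)$ \cite{Do}. Take an even Schwartz function $\psi$ with $\psi(0)=1$ and Fourier transform supported in $[-1,1]$. Put $\alpha_t=\psi(t\sqrt{\Delta_1})\alpha_0$. For $t$ large, depending only on $\eps$, we get $2\pi\|\alpha_t\|_2^2\le2d+\eps k$.

By finite propagation speed, $\alpha_t$ is supported within distance $t+2$ of the chain. It still satisfies \eqref{e:repr}, since the integral of $\cos(\tau\sqrt{\Delta_1})\alpha_0$ against a harmonic form does not depend on $\tau$. If $R>2t+4$, the support of $\alpha_t$ injects into $M_n$. Bessel's inequality on $M_n$ then bounds the variance by $\|\alpha_t\|_2^2\operatorname{Area}(M_n)/b_n$. By Gauss--Bonnet, $\operatorname{Area}(M_n)/b_n\le2\pi$.
\end{proof}

\begin{proposition}\label{p:upper}
Along a sparse sequence, $\mb P(\sigma(s\eta_n)\ge\sigma_1)\to0$ for all $s>0$ and $\sigma_1>\bar\sigma(s)$.
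\end{proposition}

\begin{proof}
Let $q=\min(1,1/s)$, so that $\bar\sigma(s)=1/q+qs^2$. Fix $\sigma_0\in(\bar\sigma(s),\sigma_1)$, and put
\[
a=q\sigma_0-q^2s^2>1,\qquad\delta=\log\frac{\varphi_{\sigma_1}(1)}{\varphi_{\sigma_0}(1)}>0 .
\]
Choose $\eps>0$ with $qs^2\eps<\delta$, and then $R\ge\operatorname{diam}F$ as in Lemma~\ref{l:embedded}. Let $n$ be so large that the injectivity radius of $M_n$ exceeds $R$.

Write $\eta_n(\gamma)$ for the period of $\eta_n$ along $\gamma\in\Gamma_n$. Let $\mc T$ be the set of triples $(z,\gamma,k)$, with $z\in Z_no$, $\gamma\in\Gamma_n\setminus\{1\}$ and $k\ge1$, such that
\begin{equation}\label{e:admissible}
\Var\eta_n(\gamma)\le2\,d(z,\gamma z)+2\eps k+C_1 .
\end{equation}
This set is deterministic. The constant $C_1$ will not depend on $n$.

Suppose that $\sigma(s\eta_n)\ge\sigma_1$. By continuity, $\sigma(c)=\sigma_1$ for some $c=s'[\eta_n]$ with $0<s'\le s$. Let $\Phi$ be the corresponding eigenfunction, so that $\Phi\circ\gamma=e^{s'\eta_n(\gamma)}\Phi$. Let $\Pi(x,\cdot)$ be the uniform law on the unit circle about $x$. Consider the Markov chain $(y_k)$, started at $o$, with transition kernel
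\[
\Pi^\Phi(x,dy)=\frac{\Phi(y)}{\varphi_{\sigma_1}(1)\Phi(x)}\,\Pi(x,dy).
\]
This kernel is $\Gamma_n$-invariant. By \eqref{e:grad} it dominates a multiple of $\Pi$, so the chain is almost surely unbounded. As $M_n$ is compact, there is almost surely a first time $\tau$ at which $y_0,\dots,y_\tau$ is not $R$-embedded. Thus $d(y_\tau,\gamma y_j)\le R$ for some $j<\tau$ and $\gamma\in\Gamma_n\setminus\{1\}$.

Partition $\bb H$ into the translates of $F$, after assigning boundaries equivariantly. Let $i\le j$ be the first time at which the chain visits the $\Gamma_n$-orbit of the tile containing $y_j$. Since $j<\tau$ and $R\ge\operatorname{diam}F$, the points $y_i$ and $y_j$ lie in the same tile. Translate by $\Gamma_n$, conjugating $\gamma$, so that the center $z$ of this tile is in $Z_no$. Put $k=\tau-i$.

Then $d(y_{i+k},\gamma z)\le2R$. The chain $y_i,\dots,y_{\tau-1}$ is $R$-embedded, and its endpoints are within $2R+1$ of $z$ and $\gamma z$. By Lemma~\ref{l:embedded} and the bound $\mb E|\eta_n|^2\le C$,
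\[
\sqrt{\Var\eta_n(\gamma)}\le\sqrt{2\,d(y_i,y_{\tau-1})+\eps k}+C .
\]
Since $d(y_i,y_{\tau-1})\le\min\{k,\,d(z,\gamma z)+C\}$, we get $(z,\gamma,k)\in\mc T$ for a suitable $C_1$.

We now apply the strong Markov property at the first visit to each orbit of tiles. A union bound gives
\begin{equation}\label{e:union}
1\le\sum_{(z,\gamma,k)\in\mc T}\ \sup_{d(x,z)\le R}(\Pi^\Phi)^k\big(x,B(\gamma z,2R)\big).
\end{equation}
Write $d=d(z,\gamma z)$. The law $\Pi^k(x,\cdot)$ is rotation invariant, and the ball $B(\gamma z,2R)$ is seen from $x$ under an angle at most $Ce^{-d}$. The mean of $\varphi_{\sigma_0}(d(x,\cdot))$ under this law is $\varphi_{\sigma_0}(1)^k$. Markov's inequality thus gives
\[
\Pi^k\big(x,B(\gamma z,2R)\big)\le C\varphi_{\sigma_0}(1)^ke^{-\sigma_0d}.
\]
Using \eqref{e:grad}, we deduce from \eqref{e:union} that
\[
1\le C\sum_{\mc T}\exp\big(s|\eta_n(\gamma)|-\delta k-\sigma_0\,d(z,\gamma z)\big).
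\]
Since $q\le1$, the same inequality holds with each term raised to the power $q$. Taking expectations and using \eqref{e:admissible},
\[
\mb P(\sigma(s\eta_n)\ge\sigma_1)\le C\sum_{\mc T}e^{-a\,d(z,\gamma z)}\,e^{-q(\delta-qs^2\eps)k}\le C\,\Sigma_n(a)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Construction of sparse covers}

\begin{proposition}\label{p:exist}
Every closed orientable hyperbolic surface has a sparse sequence of covers.
\end{proposition}

\begin{proof}
Embed $\Gamma$ in the genus two group
\[
\Gamma'=\langle \mathsf a,\mathsf b,\mathsf a',\mathsf b'\mid[\mathsf a,\mathsf b]=[\mathsf a',\mathsf b']\rangle .
\]
Write $|\gamma|=d(o,\gamma o)$. Each $\gamma\in\Gamma$ has word length at most $C|\gamma|$ in $\Gamma'$.

Let $p$ be a large prime and $t\in\bb F_p^{10}$. Let $A$ be the product of four unipotent matrices, alternately upper and lower triangular, with off-diagonal entries $t_1,\dots,t_4$. Over any field, every element of $\mathrm{SL}_2$ has this form. Define $B$ likewise from $t_5,\dots,t_8$, and put $E=t_9I+t_{10}[A,B]$. When $\det E\ne0$, the assignment
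\[
(\mathsf a,\mathsf b,\mathsf a',\mathsf b')\mapsto(A,B,EAE^{-1},EBE^{-1})
\]
defines a homomorphism $\pi_t\colon\Gamma'\to\mathrm{SL}_2(\bb F_p)$. Choose $t$ uniformly subject to $\det E\ne0$, which excludes a proportion $O(1/p)$ of the parameters.

For $\gamma\ne1$, $\operatorname{tr}\pi_t(\gamma)$ is a ratio of polynomials in $t$ of degree at most $C|\gamma|$. We claim that it is not constant over the algebraic closure $\bar{\bb F}_p$. By Cayley--Hamilton we may specialize $E=[A,B]^N$. For large $N$, this turns $\gamma$ into a nontrivial word in the free group on $A,B$, by Baumslag's lemma \cite{Ba}, see also \cite[Section~2]{BGSS}. A nontrivial word defines a dominant map on $\mathrm{SL}_2(\bar{\bb F}_p)$, by Borel's theorem \cite{Bo}. This proves the claim.

By the Schwartz--Zippel lemma, $\operatorname{tr}\pi_t(\gamma)$ therefore takes each value with probability at most $C|\gamma|/p$.

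Given $k$, take $p\equiv1\pmod k$, and let $H\subset\bb F_p^*$ be the subgroup of index $k$. Through $\pi_t$, the group $\Gamma$ acts on the set $(\bb F_p^2\setminus\{0\})/H$, which has $k(p+1)$ points. An element with trace different from $\pm2$ fixes at most $2k$ points. It fixes none unless its trace is $x+x^{-1}$ for some $x\in H$. Hence
\[
\fix(\gamma)\le2k\,1_{\mc E_\gamma}+k(p+1)\,1_{\mc E'_\gamma},
\]
where the events $\mc E_\gamma$ and $\mc E'_\gamma$ have probability at most $C|\gamma|/k$ and $C|\gamma|/p$ respectively.

Fix $a>1$, so that $\sum_\gamma|\gamma|e^{-a|\gamma|}<\infty$. In the series $\sum_{\gamma\ne1}2k\,1_{\mc E_\gamma}e^{-a|\gamma|}$, the tails have uniformly small expectation, and each term vanishes with probability tending to $1$ as $k\to\infty$. So this series tends to $0$ in probability as $k\to\infty$, uniformly in $p$. In the same way, $\sum_{\gamma\ne1}k(p+1)1_{\mc E'_\gamma}e^{-a|\gamma|}$ tends to $0$ in probability as $p\to\infty$ at fixed $k$.

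Taking $a=1+1/n$, we find an action with $\sum_{\gamma\ne1}\fix(\gamma)e^{-a|\gamma|}\le1/n$. Let $\Gamma_n$ be the stabilizer of a point. Then $\Sigma_n(1+1/n)\le1/n$, and the sequence is sparse.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:exact} and \ref{t:rigid}]
For $s'>s$, we have $\Lambda_n(sc_n)\le\Lambda_n(s'\eta_n)$ with probability tending to $1$. So Proposition~\ref{p:upper} and \eqref{e:sigma} give the upper bound in Theorem~\ref{t:exact}. The lower bound is Theorem~\ref{t:bound}(a) with $\kappa=1$, and existence is Proposition~\ref{p:exist}.

In Theorem~\ref{t:rigid}, (3)$\Rightarrow$(2) is Theorem~\ref{t:exact} after rescaling, and (2)$\Rightarrow$(1) is trivial. The implication (1)$\Rightarrow$(3) follows from Theorem~\ref{t:bound}(b) and Lemma~\ref{l:surface}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comass}]
Since $J\cdot\omega-|J|^2/(2\rho)\le\frac12\rho|\omega|^2$, formula \eqref{e:G} gives $2\Lambda(c)\le\|c\|_\infty^2$. The first claim follows from Theorem~\ref{t:bound}(a), because $2\bar\Lambda_\kappa(s)/s^2\to4$ as $s\to\infty$. In the hyperbolic case, $d\log\Phi$ represents $c$, so \eqref{e:grad} gives $\|c_n\|_\infty\le\sigma(c_n)\to\bar\sigma(1)=2$.
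\end{proof}

\section{Maximality of the rate function}
\label{s:G}
On a surface, replace the metric $g$ by $wg$ with $m(w)=1$. This changes neither $\mc I$ nor the constraint on $J$ in \eqref{e:G}. It only replaces the condition $m(\rho)=1$ by $m(w\rho)=1$.

\begin{proof}[Proof of Proposition~\ref{p:nomax}]
Take $J=\eta^h$ and $\rho=1+\eps(|\eta^h|^2-\|h\|^2)$. Then
\[
\mc I(\rho,J)=Q(h)-\tfrac\eps2\Var_m(|\eta^h|^2)+O(\eps^2).
\]
The variance is positive because $\eta^h$ has zeros. Thus $G(h)<Q(h)$.

Next let $w=(|\eta^h|^2+\eps)/(\|h\|^2+\eps)$. Every pair admissible for $wg$ satisfies
\[
\|h\|^4=m(J\cdot\eta^h)^2\le m(|J|^2/\rho)\,m(\rho|\eta^h|^2)\le2\,\mc I(\rho,J)\,(\|h\|^2+\eps).
\]
It remains to let $\eps\to0$.
\end{proof}

From now on we are in the setting of Section~\ref{ss:G}. Measures and norms refer to $g_0$, and $g=wg_0$ with $m(w)=1$. The field $\eta$ on $\bb H$ is $\mathrm{PSL}_2(\bb R)$-invariant with $\mb E|\eta|^2=1$, and its law does not depend on $M$.

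Lemma~\ref{l:local} remains valid with punctures, since its proof of (a) only needs \eqref{e:luck} and the bound $\mathsf B_n\le C$; only (a) is used below. Cusps of $M_n$ correspond to cycles of finitely many parabolic elements acting on $\Gamma_n\backslash\Gamma$. So there are $o(N_n)$ cusps, and \eqref{e:luck} follows from the Euler characteristic. Outside the standard cusp regions $\{\operatorname{Im}z\ge1\}/\bb Z$ of $M_n$, the injectivity radius is bounded below and \eqref{e:mean} applies. Inside them, a square integrable harmonic form is $\operatorname{Re}(\phi(z)e^{2\pi iz}dz)$ with $\phi$ bounded and holomorphic, and the maximum principle applies.

\subsection{A family of seminorms}
For a smooth square integrable $1$-form $\alpha$ on $M_n$ and $\lambda>0$, put
\[
\mc N_{\lambda w}(\alpha)=\inf_{\rho,f}\big\{\mc I(\rho,\alpha+df)+\lambda\,m_n(w\rho)\big\}.
\]
The infimum runs over smooth $f$ and smooth $\rho>0$, with no normalization. By subadditivity, $\mc N_{\lambda w}$ is a seminorm. Constant $\rho$ gives $\mc N_{\lambda w}(\alpha)\le\sqrt{2\lambda}\,\|\alpha\|$.

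The admissible forms in \eqref{e:G} are $J=\eta^h+*df$. The least value of $\mc I$ among pairs with $m_n(w\rho)=t$ is $tG_n(h/t)$. This is a finite, convex and nonincreasing function of $t>0$. Therefore
\begin{equation}\label{e:dual}
\begin{split}
\mc N_{\lambda w}(*\eta^h)&=\inf_{t>0}\{tG_n(h/t)+\lambda t\},\\
G_n(h)&=\sup_{\lambda>0}\{\mc N_{\lambda w}(*\eta^h)-\lambda\}.
\end{split}
\end{equation}
Notice that $*\eta^{\hat h_n}$ has the law of $\eta_n/\|\eta_n\|$.

\subsection{The limiting problem}
A \emph{stationary pair} is a pair of random smooth functions $\rho>0$ and $f$ on $\bb H$, such that $(\eta,\rho,f)$ has a $\mathrm{PSL}_2(\bb R)$-invariant law and all local $C^k$ norms of $\rho$ and $f$ are integrable. Its \emph{cost} is $A+B+\lambda P$, where
\[
A=\mb E\frac{|\eta+df|^2}{2\rho},\qquad B=\mb E\frac{|d\rho|^2}{8\rho},\qquad P=\mb E\rho .
\]
A \emph{rule} is a continuous $\mathrm{PSL}_2(\bb R)$-equivariant map $\Omega\to C^\infty(\bb H)^2$, $\alpha\mapsto(\rho,f)$, such that $\rho>0$ and $1/\rho$, $\rho$, $f$ and all their derivatives are uniformly bounded. Applied to $\eta$, a rule gives a stationary pair. Applied to $\eta_n$, it gives two functions on $M_n$. Let $\nu(\lambda)$ be the infimum of the cost over all rules.

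Let $S$ be the convolution on $\bb H$ with a smooth radial probability density $\varsigma$ of radius $\eps$. It fixes harmonic functions. Moving the center by parallel transport and estimating the resulting Jacobi fields gives $|dS\phi|\le\cosh\eps\;S|d\phi|$. We apply this to $\rho$ and to a primitive of $\alpha+df$, with $\alpha\in\Omega$. By Cauchy--Schwarz,
\begin{equation}\label{e:mollify}
\frac{|\alpha+dSf|^2}{2S\rho}+\frac{|dS\rho|^2}{8S\rho}\le\cosh^2\eps\;S\Big(\frac{|\alpha+df|^2}{2\rho}+\frac{|d\rho|^2}{8\rho}\Big).
\end{equation}
Let $S'$ be the convolution with the bounded kernel $|d\varsigma|^2/\varsigma$. Again by Cauchy--Schwarz,
\begin{equation}\label{e:Sprime}
|dS\phi|^2\le(S|\phi|)\,(S'|\phi|).
\end{equation}

\begin{lemma}\label{l:rules}
Every stationary pair has cost at least $\nu(\lambda)$.
\end{lemma}

\begin{proof}
By convexity, conditioning on $\eta$ does not increase the cost. We may thus assume that $\rho(\gamma o)=\mathsf R(\gamma^*\eta)$ and $f(\gamma o)=\mathsf F(\gamma^*\eta)$ for $\gamma\in\mathrm{PSL}_2(\bb R)$. Here $\mathsf R\ge0$ and $\mathsf F$ are integrable functions on $\Omega$, invariant under rotations about $o$.

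Any two such functions define fields $\rho,f$ by the same formulas. For $\delta>0$, they then define the stationary pair
\[
\rho'=\delta+S(\rho+\delta|f|),\qquad f'=Sf .
\]
For our given $\mathsf R,\mathsf F$, the cost of $(\rho',f')$ is at most $\cosh^2\eps$ times the original cost, plus a term $O(\delta)$ at fixed $\eps$. This follows from subadditivity, \eqref{e:mollify} and \eqref{e:Sprime}.

For fixed $\eps$ and $\delta$, the cost of $(\rho',f')$ is continuous in $(\mathsf R,\mathsf F)\in L^1\times L^1$. Indeed its integrand is a continuous function of $\rho'\ge\delta$, $d\rho'$ and $df'$. By \eqref{e:Sprime}, it is dominated by
\[
\delta^{-1}\big(|\eta|^2+S'|f|\big)+S'(\rho+\delta|f|)+\lambda\rho',
\]
which depends continuously on $(\mathsf R,\mathsf F)$ in $L^1$.

We may therefore replace $\mathsf R$ and $\mathsf F$ by bounded continuous rotation invariant functions, at an arbitrarily small price. For those, $(\rho',f')$ is given by a rule. Finally let $\delta\to0$ and then $\eps\to0$.
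\end{proof}

\begin{lemma}\label{l:transplant}
Let $a>0$ be a smooth function on $M$, constant near the punctures. For every rule,
\[
\limsup_n\mb E\,\mc N_{\lambda w}(\eta_n)\le A\,m(1/a)+B\,m(a)+P\,m\Big(\frac{|da|^2}{8a}+\lambda wa\Big).
\]
\end{lemma}

\begin{proof}
Apply the rule to $\eta_n$, and test $\mc N_{\lambda w}$ with $(a\rho,f)$. The integrand is
\[
\frac{|\eta_n+df|^2}{2a\rho}+\frac{a|d\rho|^2}{8\rho}+\frac{da\cdot d\rho}4+\rho\Big(\frac{|da|^2}{8a}+\lambda wa\Big).
\]
It is bounded by $C(1+w+|\eta_n|^2)$, and $|\eta_n|$ has uniformly bounded moments. By Lemma~\ref{l:local}(a) and dominated convergence on $F$, we may replace $\eta_n$ by $\eta$ in the limit of the expected integral. The cross term disappears, since $\mb E\,d\rho=0$ by invariance.
\end{proof}

\begin{proposition}\label{p:limit}
If $w\equiv1$, then $\mc N_\lambda(\eta_n)\to\nu(\lambda)$ in probability.
\end{proposition}

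\begin{proof}
The seminorm $\mc N_\lambda$ is $\sqrt{2\lambda}$-Lipschitz, so $\mc N_\lambda(\eta_n)$ concentrates around its mean. The upper bound is then Lemma~\ref{l:transplant} with $a\equiv1$.

For the lower bound we first gain control on $f$. Let $x_1,\dots,x_k$ be a maximal $R$-separated subset of the part $M_n^R$ of $M_n$ where the injectivity radius is at least $R$. Then $k\le Ce^{-R/2}b_n$ for large $R$ and $n$. Define a seminorm $\mc N^R$ like $\mc N_\lambda$, but requiring $f$ to have mean zero on every ball $B(x_i,R)$. There is a deterministic space $\mc V\subset C_c^\infty(M_n)$, of dimension at most $k$, such that
\[
\mc N_\lambda(\alpha)=\inf_{\phi\in\mc V}\mc N^R(\alpha+d\phi).
\]
When $\|\eta_n\|\le2$, only those $\phi$ with $\mc N^R(d\phi)\le4\sqrt{2\lambda}$ matter. For small $\eps$, this set has a deterministic $\eps$-net for $\mc N^R(d\,\cdot)$ with at most $(C/\eps)^k$ points. For fixed $\phi$, convexity and the symmetry of $\eta_n$ give $\mb E\mc N^R(\eta_n+d\phi)\ge\mb E\mc N^R(\eta_n)$. By Gaussian concentration,
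\[
\mb P\big(\mc N_\lambda(\eta_n)<\mb E\mc N^R(\eta_n)-2\eps\big)\le\mb P(\|\eta_n\|>2)+(C/\eps)^ke^{-b_n\eps^2/(4\lambda)} .
\]
This tends to $0$ if $R$ is large, depending on $\eps$. It thus suffices to show that $\liminf_n\mb E\mc N^R(\eta_n)\ge\nu(\lambda)$ for each fixed $R$.

Choose measurably a pair $(\rho_n,f_n)$ within $1/n$ of the infimum defining $\mc N^R(\eta_n)$. Then $\mb E\,m_n(\rho_n)$ is bounded, and so is $\mb E\,m_n(|df_n|)$ by Cauchy--Schwarz. The discs $B(x_i,R)$ are embedded and cover $M_n^R$ with bounded overlap. By the $L^1$ Poincar\'e inequality on these discs, $\mb E\int_{M_n^R}|f_n|\,dm_n$ is bounded as well.

Pull back $(\eta_n,\,\eps+S\rho_n,\,Sf_n)$ to $\bb H$ through an independent uniform unit tangent vector of $M_n$. The resulting law is $\mathrm{PSL}_2(\bb R)$-invariant. Since $m_n(M_n^R)\to1$ for every $R$, the above bounds make these laws tight in $C^\infty_{\rm loc}$. By Lemma~\ref{l:local}(a) and Fatou's lemma, any limit is a stationary pair. By \eqref{e:mollify} and Fatou's lemma, along a suitable subsequence its cost is at most
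\[
\cosh^2\eps\,\liminf_n\mb E\mc N^R(\eta_n)+\lambda\eps .
\]
We conclude by Lemma~\ref{l:rules}, letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:G}]
For $\|\alpha\|=1$, the function $\lambda\mapsto\mc N_{\lambda w}(\alpha)$ is concave and nondecreasing, with values in $[0,\sqrt{2\lambda}]$. These functions, extended by $0$ at $\lambda=0$, are therefore equicontinuous. For $\|h\|=r$, the supremum in \eqref{e:dual} can be restricted to $\lambda\le2r^2$. Proposition~\ref{p:limit} then gives (a), with
\[
\bar G(r)=\max_{0\le\lambda\le2r^2}\{r\nu(\lambda)-\lambda\}=\sup_{\lambda>0}\{r\nu(\lambda)-\lambda\}.
\]

Since $\nu$ is universal, we can estimate it on sparse covers of a closed hyperbolic surface. By \eqref{e:dual}, $\mc N_\lambda(*\eta^h)\ge\langle h,c\rangle$ whenever $\Lambda_n(c)\le\lambda$. Take $c=sc_n$ and $\eta^h=\eta_{c_n}$. Theorem~\ref{t:exact} yields
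\[
\nu(\lambda)\ge s\qquad\text{whenever $\bar\Lambda_1(s)<\lambda$}.
\]
Hence $\nu$ is unbounded, and $\bar G(r)\ge\sup_s\{rs-\bar\Lambda_1(s)\}>0$.

Assume now that $w\not\equiv1$. There is $\phi\in C_c^\infty(M)$ with $m(\phi)=0$ and $m(w\phi)=1$. Lemma~\ref{l:transplant} with $a=1-\eps\phi$ gives, for every rule and all small $\eps$,
\[
\nu_w(\lambda):=\limsup_n\mb E\mc N_{\lambda w}(\eta_n)\le A+B+\lambda P-\eps\lambda P+C\eps^2(A+P).
\]
Choose $\lambda'>\lambda$ with $\nu(\lambda')\ge\nu(\lambda)+2$. For rules of cost at most $\nu(\lambda)+1$, the numbers $A$ and $P$ are bounded above. Moreover $(\lambda'-\lambda)P\ge1$, since $A+B+\lambda'P\ge\nu(\lambda')$. Fixing a small $\eps$ and taking a minimizing sequence of rules, we get $\nu_w(\lambda)<\nu(\lambda)$ for every $\lambda>0$.

By concentration and equicontinuity, $\nu_w$ is continuous and, in probability,
\[
G_n(r\hat h_n)\le\max_{0\le\lambda\le2r^2}\{r\nu_w(\lambda)-\lambda\}+o(1).
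\]
If this maximum is attained at some $\lambda>0$, it is smaller than $\bar G(r)$ because $\nu_w(\lambda)<\nu(\lambda)$. Otherwise it equals $0<\bar G(r)$. This proves (b).
\end{proof}

\end{document}
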